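\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{ThmAlpha}{Theorem}
\renewcommand{\theThmAlpha}{\Alph{ThmAlpha}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{\mathbf{Spec}}
\DeclareMathOperator{\Sub}{\mathbf{Sub}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\nm}{nm}

\title{A short proof of the path component decomposition of Nakaoka spectra}
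\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bi-incomplete Tambara functor is an equivariant commutative ring whose norms and transfers are prescribed by two transfer systems. When the two systems agree, Balchin, Quigley, and Spitz showed that its set of prime ideals decomposes over the path components of the transfer system. We give a one-page proof of their theorem from the double coset formula, with no case analysis and no structure theory of transfer systems. We then extend the decomposition to all compatible pairs and apply it to examples.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Context}

Fix a finite group $G$. A Tambara functor $T$ assigns a commutative ring to every orbit $G/H$ and links these rings by restrictions, conjugations, transfers, and norms. In the \emph{bi-incomplete} Tambara functors of Blumberg and Hill \cite{BH}, a transfer system $\cO_m$ specifies which norms are present, and a second transfer system $\cO_a$ does the same for transfers. Coefficient systems of rings and Green functors are special cases.

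Prime ideals were studied by Lewis for Green functors \cite{Lewis} and by Nakaoka for Tambara functors \cite{Nakaoka}. For recent work on the resulting \emph{Nakaoka spectrum} in the presence of all norms and transfers, see \cite{CMQSV,CS,Heard,Wisdom}. Balchin, Quigley, and Spitz \cite{BQS} defined the spectrum $\Spec^{(\cO_m,\cO_a)}(T)$ of any bi-incomplete Tambara functor. Their main theorem concerns the \emph{self-compatible} case $\cO_m=\cO_a=\cO$. It expresses the spectrum through the \emph{restricted Tambara functors} $i^*_{\cC}T$, each of which retains only the levels of $T$ in one path component $\cC$ of $\cO$. The aim of this note is to simplify the proof of that theorem.

\subsection{Main results}

Write $\pi_0\cO$ for the set of path components of $\cO$, with conjugate components identified (see Remark~\ref{rem:conventions}).

\begin{ThmAlpha}[{\cite[Theorem A]{BQS}; Theorem~\ref{thm:main} below}]\label{thm:A}
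For every self-compatible transfer system $\cO$ and every $(\cO,\cO)$-Tambara functor $T$, one has a bijection
\[
\Spec^{(\cO,\cO)}(T)\cong\coprod_{\cC\in\pi_0\cO}\Spec(i^*_{\cC}T).
\]
\end{ThmAlpha}

The only earlier proof we know is that of \cite[Section 4]{BQS}. It begins with three lemmas on the shape of the components. It then extends a prime $J$ of $i^*_{\cC}T$ to a subset $I(J)$ of $T$, and argues that $I(J)$ is an ideal, that it is prime, and that all primes arise in this way. These steps are split into ten cases, according to how a subgroup is placed relative to $\cC$.

We keep the map $J\mapsto I(J)$, and replace the lemmas and the cases by two observations.
\begin{enumerate}
\item If a norm or transfer is restricted to an orbit in $\cC$, then every term of the double coset formula is computed inside $\cC$, wherever that norm or transfer began. This shows that $I(J)$ is an ideal, and that $J$ is prime if $I(J)$ is. The converse is immediate from the definitions.
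\item Given a prime $P$ and any $x\notin P$, apply primality to $x$ and the element $1$ at a lowest level where $P$ is proper. The diagram which witnesses primality is itself a path from that level to a restriction of $x$ outside $P$. This shows that $P$ has the form $I(J)$.
\end{enumerate}
In particular we prove that the restriction of a prime to its component is prime, a step which is stated without argument in \cite{BQS}.

Several ingredients are borrowed. Besides the construction $I(J)$, the idea of testing primality at a minimal subgroup appears in one of the cases in \cite{BQS}. Minimal subgroups are a classical tool for such questions; see Dress on Burnside rings \cite{Dress}, and Lewis and Th\'evenaz on Green functors \cite{Lewis,Thevenaz}. We also use that a restriction of a multiplicative translate is divisible by another translate, a property isolated by Chan and Spitz in their notion of pre-ideal \cite[Section 3]{CS}.

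Our proof uses the equality $\cO_m=\cO_a$ only once, and so it adapts readily to other pairs. For $\cC\in\pi_0\cO_m$, let $\tau_{\cC}$ be the set of elements of $i^*_{\cC}T$ which are transfers from levels outside $\cC$.

\begin{ThmAlpha}[Theorem~\ref{thm:general}]\label{thm:B}
For every compatible pair $(\cO_m,\cO_a)$ and every $(\cO_m,\cO_a)$-Tambara functor $T$, one has a bijection
\[
\Spec^{(\cO_m,\cO_a)}(T)\cong\coprod_{\cC\in\pi_0\cO_m}\{J\in\Spec(i^*_{\cC}T)\mid \tau_{\cC}\subseteq J\}.
\]
\end{ThmAlpha}

\subsection{Outline of the document}

Part~\ref{part:proof} is devoted to Theorem~\ref{thm:A}. Section~\ref{sec:prelim} recalls the definitions, and Section~\ref{sec:proof} contains the whole proof. In Part~\ref{part:further} we deduce Theorem~\ref{thm:B} (Section~\ref{sec:general}) and illustrate it (Section~\ref{sec:examples}).

\part{The decomposition theorem}\label{part:proof}

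\section{Preliminaries}\label{sec:prelim}

We restate the definitions of \cite[Section 2]{BQS} using maps of orbits, so that conjugations need no separate treatment. An \emph{orbit} is a $G$-set $G/H$. All maps of orbits are equivariant, and hence surjective.

\subsection{Bi-incomplete Tambara functors}

\begin{definition}
A \emph{transfer system} $\cO$ is a conjugation-invariant partial order on $\Sub(G)$ which refines inclusion and satisfies the \emph{restriction axiom}: if $(K,H)\in\cO$ and $L\leq H$, then $(K\cap L,L)\in\cO$. A pair of transfer systems $(\cO_m,\cO_a)$ is \emph{compatible} \cite{Chan} if, for all $K,L\leq H$, the conditions $(K,H)\in\cO_m$ and $(K\cap L,K)\in\cO_a$ imply $(L,H)\in\cO_a$. We call $\cO$ \emph{self-compatible} if $(\cO,\cO)$ is compatible.
\end{definition}

A map $a\colon A\to X$ is \emph{$\cO$-admissible} if the pair of stabilizers $(G_s,G_{a(s)})$ lies in $\cO$ for every $s\in A$. Thus the admissible maps of orbits are the composites of an isomorphism with a projection $G/K\to G/H$, where $(K,H)\in\cO$.

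An \emph{$(\cO_m,\cO_a)$-Tambara functor} $T$ is a product-preserving functor on the category of bispans of finite $G$-sets with $\cO_m$-admissible norm part and $\cO_a$-admissible transfer part, whose values are rings \cite{BH}. We need only the following portion of this structure.
\begin{itemize}
\item Each orbit $X$ has a commutative ring $T(X)$, and each map $f\colon Y\to X$ has a ring homomorphism $\res_f\colon T(X)\to T(Y)$, functorially in $f$.
\item A map $a\colon A\to X$ has a transfer $\tr_a\colon T(A)\to T(X)$ if it is $\cO_a$-admissible, and a norm $\nm_a\colon T(A)\to T(X)$ if it is $\cO_m$-admissible. For an isomorphism $a$, both equal $\res_{a^{-1}}$; these are the conjugations.
\item Given maps of orbits $a\colon A\to X$ and $f\colon Y\to X$, decompose $A\times_XY$ into orbits $Y_1,\dots,Y_n$, with projections $a_i\colon Y_i\to Y$ and $f_i\colon Y_i\to A$. The \emph{double coset formulas}
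\begin{equation}\label{eq:dc}
\res_f\tr_a(x)=\sum_{i=1}^n\tr_{a_i}\res_{f_i}(x),
\qquad
\res_f\nm_a(x)=\prod_{i=1}^n\nm_{a_i}\res_{f_i}(x)
\end{equation}
hold whenever their left-hand sides are defined.
\end{itemize}
Here $n\geq1$, since $a$ is surjective. If $a$ is admissible for a transfer system, then so is each $a_i$, by the restriction axiom and the equality $G_{(s,t)}=G_s\cap G_t$.

\subsection{Restricted Tambara functors}

\begin{definition}
Two orbits lie in the same \emph{path component} of $\cO$ if they are joined by a zigzag of $\cO$-admissible maps of orbits. The set of path components is $\pi_0\cO$. For $\cC\in\pi_0\cO_m$, the \emph{restricted Tambara functor} $i^*_{\cC}T$ consists of the rings $T(X)$ with $X\in\cC$, together with all restrictions, transfers, and norms of $T$ between them.
\end{definition}

\begin{remark}\label{rem:conventions}
Isomorphisms are admissible, so $\pi_0\cO$ is the set of connected components of the graph $\cO$ up to conjugacy. This is also the meaning in \cite[Section 4.2]{BQS}, where the components of the trivial transfer system are indexed by $\Sub(G)/G$. For self-compatible $\cO$, the data $i^*_{\cC}T$ are packaged in \cite{BQS} as a functor on all bispans of $G$-sets with orbits in $\cC$. That is possible because every map between orbits of $\cC$ is then admissible (Lemma~\ref{lem:components}(3)), a fact which Section~\ref{sec:proof} does not use.
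\end{remark}

\subsection{Ideals}

\begin{definition}
An \emph{ideal} $I$ of $T$ is a family of ring ideals $I(X)\subseteq T(X)$, indexed by the orbits, which is preserved by all restrictions, transfers, and norms of $T$. A \emph{generalized product} of $x\in T(X)$ and $y\in T(Y)$ is an element
\begin{equation}\label{eq:gp}
\nm_a\res_f(x)\cdot\nm_b\res_g(y)\in T(Z),
\qquad\text{where}\qquad
X\xleftarrow{f}A\xrightarrow{a}Z\xleftarrow{b}B\xrightarrow{g}Y
\end{equation}
is a diagram of orbits in which $a$ and $b$ are $\cO_m$-admissible. Its two factors are called \emph{multiplicative translates}. An ideal $P\neq T$ is \emph{prime} if any two elements outside $P$ have a generalized product outside $P$. The set of primes is $\Spec^{(\cO_m,\cO_a)}(T)$.

The same definitions, with all orbits required to lie in $\cC$, give the ideals, the generalized products, and the spectrum $\Spec(i^*_{\cC}T)$ of a restricted Tambara functor.
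\end{definition}

This definition of a prime is the contrapositive of the one given in \cite[Section 2.3]{BQS} through the condition $\mathtt{Q}(P,x,y)$.

\section{Path component decomposition of prime ideals}\label{sec:proof}

In this section $\cO$ is self-compatible and $T$ is an $(\cO,\cO)$-Tambara functor.

\begin{definition}[{cf.\ \cite[Section 4.2]{BQS}}]\label{def:I}
For $\cC\in\pi_0\cO$, an ideal $J$ of $i^*_{\cC}T$, and any orbit $X$, put
\[
I(J)(X)=\{x\in T(X)\mid \res_f(x)\in J(Y)\text{ for all }f\colon Y\to X\text{ with }Y\in\cC\}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
The assignment $(\cC,J)\mapsto I(J)$ is a bijection
\[
\coprod_{\cC\in\pi_0\cO}\Spec(i^*_{\cC}T)\longrightarrow\Spec^{(\cO,\cO)}(T).
\]
\end{theorem}

The next two propositions correspond to the two observations in the introduction.

\begin{proposition}\label{prop:extend}
Let $J$ be an ideal of $i^*_{\cC}T$. Then $I(J)$ is an ideal of $T$ which agrees with $J$ on $\cC$, and $I(J)$ is prime if and only if $J$ is prime.
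\end{proposition}

\begin{proof}
Restrictions are functorial ring homomorphisms, so $I(J)$ is levelwise an ideal and is closed under restriction. It agrees with $J$ on $\cC$, because $J$ is closed under restriction and we may take $f=\mathrm{id}$. It follows from this and the definition that $I(J)$ is proper exactly when $J$ is.

Let $a\colon A\to X$ be admissible, let $x\in I(J)(A)$, and let $f\colon Y\to X$ be a map with $Y\in\cC$. In \eqref{eq:dc} each $a_i\colon Y_i\to Y$ is admissible, so $Y_i\in\cC$ and $\res_{f_i}(x)\in J$. Both right-hand sides therefore lie in $J$. Hence $\tr_a(x)$ and $\nm_a(x)$ lie in $I(J)$, and $I(J)$ is an ideal.

Suppose that $J$ is prime and $x,y\notin I(J)$. By definition, $x$ and $y$ have restrictions $x'$ and $y'$ in $i^*_{\cC}T$ which are outside $J$. Some generalized product of $x'$ and $y'$ in $i^*_{\cC}T$ is outside $J$, and hence outside $I(J)$. Since restrictions compose, it is also a generalized product of $x$ and $y$. So $I(J)$ is prime.

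Conversely, suppose that $I(J)$ is prime and that $x,y$ are elements of $i^*_{\cC}T$ outside $J$. They have a generalized product $z\in T(Z)$ outside $I(J)$, so $\res_h(z)\notin J$ for some $h\colon W\to Z$ with $W\in\cC$. Apply \eqref{eq:dc} to the restrictions of the two factors of $z$, and select one term from each product. This shows that $\res_h(z)$ is a multiple of an element
\[
z'=\nm_{a'}\res_{f'}(x)\cdot\nm_{b'}\res_{g'}(y),
\]
where $a'$ and $b'$ are admissible maps to $W$. Their sources lie in $\cC$, so $z'$ is a generalized product in $i^*_{\cC}T$. It is outside $J$ because its multiple $\res_h(z)$ is. So $J$ is prime.
\end{proof}

\begin{proposition}\label{prop:recover}
Let $P$ be a prime of $T$. There is exactly one pair $(\cC,J)$, with $\cC\in\pi_0\cO$ and $J$ an ideal of $i^*_{\cC}T$, such that $P=I(J)$.
\end{proposition}

\begin{proof}
Since $P\neq T$, we may choose an orbit $M$ of largest cardinality with $1\notin P(M)$. Maps of orbits are surjective, so
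\begin{equation}\label{eq:max}
\text{every map of orbits $g\colon B\to M$ with $1\notin P(B)$ is an isomorphism.}
\end{equation}

\emph{Existence.} Let $\cC$ be the component of $M$, and let $J$ be the restriction of $P$ to $\cC$. Then $P\subseteq I(J)$, as $P$ is closed under restriction. Now let $x\in T(X)$ be outside $P$. Primality, applied to $x$ and $1\in T(M)$, gives a diagram
\[
X\xleftarrow{f}A\xrightarrow{a}Z\xleftarrow{b}B\xrightarrow{g}M
\]
with $a$ and $b$ admissible and $\nm_a\res_f(x)\cdot\nm_b(1)\notin P$. As $P$ is an ideal, this forces $\res_f(x)\notin P(A)$ and $1\notin P(B)$. By \eqref{eq:max} the map $g$ is an isomorphism, so $a,b,g$ form an admissible zigzag from $A$ to $M$. Thus $A\in\cC$, and $\res_f(x)\notin J$ shows that $x\notin I(J)$. Hence $P=I(J)$.

\emph{Uniqueness.} Suppose that $P=I(J')$ for an ideal $J'$ of $i^*_{\cC'}T$. Then $J'$ is the restriction of $P$ to $\cC'$. Since $1\notin I(J')(M)$, there is a map $B\to M$ with $B\in\cC'$ and $1\notin J'(B)=P(B)$. It is an isomorphism by \eqref{eq:max}, so $\cC'=\cC$ and $J'=J$.
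\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map lands in primes by Proposition~\ref{prop:extend}. By Proposition~\ref{prop:recover} each prime of $T$ equals $I(J)$ for a unique pair $(\cC,J)$, and this $J$ is prime by Proposition~\ref{prop:extend}.
\end{proof}

\part{Further consequences and examples}\label{part:further}

\section{Arbitrary compatible pairs}\label{sec:general}

Now let $(\cO_m,\cO_a)$ be any compatible pair and $T$ an $(\cO_m,\cO_a)$-Tambara functor. Transfers may pass from one component of $\cO_m$ to another, and to handle them we need a little information about components. The following facts are essentially known; compare \cite{BHK,MOR} and \cite[Section 4.1]{BQS}.

\begin{lemma}\label{lem:components}
Let $\cC\in\pi_0\cO_m$.
\begin{enumerate}
\item Some orbit of $\cC$ maps to every orbit of $\cC$.
\item If $Y\to A\to X$ are maps of orbits with $X,Y\in\cC$, then $A\in\cC$.
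\item Every map $Y\to X$ with $X,Y\in\cC$ is $\cO_a$-admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
By restriction and transitivity, the subgroups $K$ with $(K,H)\in\cO_m$ are closed under intersection. Let $H^\circ$ be the least of them. If $K\leq H$, then $(H^\circ\cap K,K)\in\cO_m$, so $K^\circ\leq H^\circ$. Transitivity gives equality when $(K,H)\in\cO_m$. Hence the conjugacy class of $H^\circ$ is the same for all $G/H\in\cC$, and the orbit $G/H^\circ$ satisfies (1).

In (2), let $K\leq L\leq H$ be the stabilizers of a point of $Y$ and of its images. Then $K^\circ\leq L^\circ\leq H^\circ$. The outer two groups are conjugate, so all three are equal and $A\in\cC$. For (3), take $A=Y$. We have just seen that $H^\circ\leq K$, so compatibility, applied to $(H^\circ,H)\in\cO_m$ and $(H^\circ\cap K,H^\circ)=(H^\circ,H^\circ)\in\cO_a$, gives $(K,H)\in\cO_a$.
\end{proof}

For $\cC\in\pi_0\cO_m$, define $I(J)$ by the formula of Definition~\ref{def:I}. Let $\tau_{\cC}$ consist of the elements $\tr_a(x)$, where $a\colon A\to X$ is $\cO_a$-admissible, $A\notin\cC$, $X\in\cC$, and $x\in T(A)$.

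\begin{theorem}\label{thm:general}
The assignment $(\cC,J)\mapsto I(J)$ is a bijection
\[
\coprod_{\cC\in\pi_0\cO_m}\{J\in\Spec(i^*_{\cC}T)\mid\tau_{\cC}\subseteq J\}\longrightarrow\Spec^{(\cO_m,\cO_a)}(T).
\]
\end{theorem}

\begin{proof}
Read Section~\ref{sec:proof} with $\cO=\cO_m$. Every step remains valid except the verification that $I(J)$ is closed under transfers. The primes of $T$ therefore correspond bijectively to the pairs $(\cC,J)$ for which $J$ is prime and $I(J)$ is closed under transfers. We show that the last condition is equivalent to $\tau_{\cC}\subseteq J$.

Suppose that $\tau_{\cC}\subseteq J$, and consider the sum in \eqref{eq:dc} with $x\in I(J)(A)$ and $Y\in\cC$. The terms with $Y_i\in\cC$ lie in $J$ as before, and the others lie in $\tau_{\cC}$. So $\tr_a(x)\in I(J)$.

Conversely, suppose that $I(J)$ is closed under transfers, and let $a\colon A\to X$ be $\cO_a$-admissible with $A\notin\cC$ and $X\in\cC$. By Lemma~\ref{lem:components}(2), no orbit of $\cC$ maps to $A$. Thus $I(J)(A)=T(A)$, and the image of $\tr_a$ lies in $I(J)(X)=J(X)$.
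\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Coefficient systems and Green functors]
Let $\cO_m$ be trivial. Its components are the isomorphism classes of orbits. On the component of $G/H$, the restricted functor amounts to the ring $T(G/H)$ with its action of the Weyl group $W=N_G(H)/H$. Its primes are the $W$-prime ideals: the proper invariant ideals $J$ such that, whenever $x,y\notin J$, some $x\cdot wy$ with $w\in W$ is outside $J$.

So the primes of a coefficient system are the $W$-primes of the rings $T(G/H)$, with $H$ taken up to conjugacy, as in \cite{BQS}. For a Green functor, Theorem~\ref{thm:general} keeps those which contain all transfers from proper subgroups of $H$. Descriptions of this kind for Green functors are classical; compare \cite{Lewis,Thevenaz}.
\end{example}

\begin{remark}
The constant coefficient system at a field $k$ has one prime for each conjugacy class of subgroups. For $G=S_3$ there are four primes and six subgroups, so conjugate components must be identified in Theorem~\ref{thm:A}. For $G=C_p$ the primes are the zero ideal and the ideal with values $0$ at $G/G$ and $k$ at $G/e$. The second lies in the Zariski closure of the first, so the bijection is not in general a homeomorphism with the topological disjoint union.
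\end{remark}

\begin{example}[The constant Tambara functor]
Let $T=\underline{\Z}$, for any $G$ and any compatible pair. All levels are $\Z$ and all restrictions are identities. Along a map of degree $d$, the transfer is $x\mapsto dx$ and the norm is $x\mapsto x^d$. Generalized products of $x$ and $y$ thus have the form $x^ry^s$ with $r,s\geq1$, and by Lemma~\ref{lem:components}(1) any two elements of $i^*_{\cC}\underline{\Z}$ have at least one.

Let $J$ be a prime of $i^*_{\cC}\underline{\Z}$. Closure under restrictions and norms shows that the finitely many ideals $J(X)$ have a common radical $\q$. If $x\notin J(X)$, then repeated use of primality gives arbitrarily high powers of $x$, each outside $J$ at some level, and so $x\notin\q$. Hence $J$ is constant with value $\q$. A constant radical ideal is prime exactly when its value is a prime of $\Z$.

By Theorem~\ref{thm:general}, the primes of $\underline{\Z}$ are therefore indexed by the pairs $(\cC,\q)\in\pi_0\cO_m\times\Spec(\Z)$ such that
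\[
[H:K]\in\q\quad\text{whenever }(K,H)\in\cO_a,\ G/H\in\cC,\text{ and }G/K\notin\cC.
\]
For $G=C_p$ and $G=C_{p^2}$ this recovers the lists of primes in \cite[Section 5]{BQS}.
\end{example}

\end{document}
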